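\documentclass[12pt]{amsart}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage{hyperref}
\usepackage[margin=1.05in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\n}{\mathfrak{n}}

\begin{document}
\title{Gradings of Noetherian rings by arbitrary abelian groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
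We show that an abelian group $G$, with arbitrary torsion, is generated by the support of a Noetherian graded ring if and only if it has finite torsion-free rank. The ring can be taken to be a regular UFD of any characteristic. We then determine exactly which groups occur when the degree zero part is a prescribed field $k$, for every countable field and every function field. Over $\Q$ every countable group of finite rank occurs, while $\Q^d$ occurs over $\F_p(t_1,\dots,t_e)$ only when $d\le e$. The proofs rest on a necessary and sufficient condition for a graded field to be Noetherian, valid for all groups and all fields. In characteristic $p$ it involves a symbol in completed Milnor $K$-theory. These results extend a theorem of Meng and answer his question on Noetherian classes over $K(\alpha)$.
\end{abstract}

\maketitle

\section{Introduction}
Rings in this paper are commutative and unital, and grading groups are abelian. The rank of a group $G$ is $\dim_\Q G\otimes\Q$.

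For a graded ring $R=\bigoplus_{g\in G}R_g$, let $\Supp(R)$ be the set of degrees $g$ with $R_g\ne0$, and let $\Z\Supp(R)$ be the group it generates. Goto and Yamagishi \cite{GY} described the Noetherian rings graded by a finitely generated group. They also observed that a field can be graded by an infinite torsion group. Kamoi \cite{Kamoi} studied ring-theoretic properties of Noetherian rings graded by an arbitrary abelian group. For torsion-free groups, the possible supports were found by Meng.

\begin{theorem}[{\cite[Theorem 1.3]{Meng}}]\label{meng}
Let $G$ be torsion-free. If $R$ is a Noetherian $G$-graded ring, then $\Z\Supp(R)$ has finite rank. If $G$ has finite rank, then $G=\Supp(R)$ for some Noetherian $G$-graded ring $R$.
\end{theorem}

The rings that prove the second assertion have characteristic $0$, and $R_0$ is a field of infinite transcendence degree. Meng asks whether $R_0$ can be $K(\alpha)$, for a given field $K$ of characteristic $0$ and a single indeterminate $\alpha$ \cite[Question 6.14]{Meng}. We consider the general form of this problem.

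\begin{question}\label{question}
For which abelian groups $G$ and fields $k$ is there a Noetherian $G$-graded ring $R$ with $R_0=k$ and $\Z\Supp(R)=G$?
\end{question}

When such a ring exists we say that $G$ \emph{occurs over} $k$. Our first result removes the restrictions on the torsion and on the characteristic from Theorem \ref{meng}.

\begin{theorem}[See Corollary \ref{ufd}]\label{introA}
An abelian group $G$ equals $\Z\Supp(R)$ for some Noetherian $G$-graded ring $R$ if and only if $\rank G<\infty$. In that case $R$ can be chosen to be a regular UFD with $\Supp(R)=G$, such that $R_0$ is a purely transcendental extension of any given field.
\end{theorem}

To prescribe $R_0$ we need some invariants. A \emph{lattice} in $G$ is a finitely generated subgroup $\Lambda$ such that $G/\Lambda$ is torsion. For a prime $\ell$, write $A[\ell]$ for the kernel of $\ell$ on a group $A$. If $\rank G<\infty$, put
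\[
\delta_\ell(G)=\min_\Lambda\ \dim_{\F_\ell}(G/\Lambda)[\ell],
\]
the minimum being taken over all lattices. For torsion-free $G$ this equals $\rank G-\dim G/\ell G$.

Let $k$ have characteristic $p\ge0$, and let $\mu(k)$ be its group of roots of unity. Put
\[
\rho_\ell(k)=\dim_{\F_\ell}k^*/\mu(k)k^{*\ell}\quad(\ell\ne p),\qquad
\rho_p(k)=\text{the cardinality of a $p$-basis of }k.
\]
Finally, put $\epsilon_\ell(k,G)=1$ if $k$ contains a primitive $\ell$-th root of unity, $[k(\mu_{\ell^\infty}):k]=\infty$, and $G$ contains a copy of $\Z/\ell^\infty=\Z[1/\ell]/\Z$. Otherwise put $\epsilon_\ell(k,G)=0$.

\begin{definition}
The group $G$ is \emph{$k$-admissible} if it has finite rank and:
\begin{enumerate}
\item[(a)] for one (equivalently, every) lattice $\Lambda$, we have $\dim(G/\Lambda)[\ell]\le\dim k^*/k^{*\ell}$ for all but finitely many primes $\ell$;
\item[(b)] $\delta_\ell(G)\le\rho_\ell(k)+\epsilon_\ell(k,G)$ for every prime $\ell$.
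\end{enumerate}
\end{definition}

By a \emph{function field} we mean a finitely generated transcendental extension of an arbitrary field. The main result is the following.

\begin{theorem}\label{main}
Let $G$ be an abelian group and $k$ a field.
\begin{enumerate}
\item (See Theorem \ref{necessity}) If $G$ occurs over $k$, then $G$ is $k$-admissible.
\item (See Theorem \ref{existence}) The converse holds if $k$ is countable, if $k$ is a function field, or if $G$ is torsion. In these cases one can achieve $\Supp(R)=G$.
\item (See Corollary \ref{global}) If $k$ is a number field or a function field, then $G$ occurs over $k$ if and only if $\rank G<\infty$, $|G|\le|k|$ and, when $p>0$, $\delta_p(G)\le\rho_p(k)$.
\end{enumerate}
\end{theorem}

Thus Meng's question has a positive answer, and even $R_0=\Q$ works for every torsion-free group of finite rank. The analogous question in characteristic $p$ has a negative answer: $\Q^d$ occurs over $\F_p(t_1,\dots,t_e)$ if and only if $d\le e$.

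Some hypothesis is needed in (2). Example \ref{ultra} gives two uncountable fields with the same invariants such that $\Q$ occurs over only one of them. We do not have a numerical answer to Question \ref{question} for all uncountable fields.

The Noetherian property of an individual ring, however, can be characterized with no hypothesis on the group or the field.

\begin{theorem}\label{introC}
Let $G$ be an abelian group.
\begin{enumerate}
\item (See Theorem \ref{rings}) A $G$-graded ring is Noetherian if and only if its homogeneous ideals are finitely generated and its graded residue fields are Noetherian.
\item (See Theorem \ref{criterion}) A $G$-graded field $F$ over a field $k$ of characteristic $0$ is Noetherian if and only if there is no finite extension $L/k$ such that $F\otimes_kL$ contains, as a graded subalgebra, the group algebra $L[H]$ of an infinitely generated subgroup $H\subset G$. In characteristic $p$ one must add the nonvanishing of certain symbols in $p$-adically completed Milnor $K$-theory.
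\end{enumerate}
\end{theorem}

Part (2) describes the set of Noetherian classes, whose structure is asked about in \cite[Question 6.15]{Meng}. For torsion-free groups in characteristic $0$, it is the complement of an explicit union of subgroups (Corollary \ref{classes}).

From \cite{Meng} we take the language of Noetherian classes, and the strategy of applying Cohen's theorem after showing that primes are extended from finitely generated subgroups. The radical extensions that arise are handled by a theorem of Kneser \cite{Kneser}. Kummer theory has been used in a similar way for primes of ordinary group algebras by Segal \cite{Segal} and Tushev \cite{Tushev}, and for division systems by Bays and Zilber \cite{BZ}. In particular, the proof of Proposition \ref{tame} is close to that of \cite[Theorem 3.1]{Tushev}. In characteristic $p$ we rely on a theorem of Izhboldin \cite{Izh}.

Section 2 reduces the problem to graded fields, and then to torsion groups. Section 3 proves the criterion for Noetherian classes. Section 4 shows that admissibility is necessary. Section 5 prepares the constructions, which are carried out in Section 6.

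Throughout, $p$ is the characteristic of the field under discussion, and conditions at $p$ are void when $p=0$. ``Almost all'' means all but finitely many. For a torsion group $T$, we write $T_\ell$ for its $\ell$-primary part and $T_{p'}=\bigoplus_{\ell\ne p}T_\ell$. If $T[\ell]$ is finite, then $T_\ell$ is the direct sum of a finite group and $(\Z/\ell^\infty)^r$, and we call $r$ its \emph{corank}. Any two lattices have finite index in a third. So for any lattice $\Lambda$ and $T=G/\Lambda$, the invariant $\delta_\ell(G)$ is the corank of $T_\ell$ if $T[\ell]$ is finite, and is $\dim T[\ell]$ otherwise.

\section{Reduction to graded fields}
For a $G$-graded ring $R$ and a subgroup $H$, put $R_H=\bigoplus_{h\in H}R_h$. A \emph{$G$-graded field over $k$} is a $G$-graded ring $F$ with $F_0=k$ and $\Supp(F)=G$ whose nonzero homogeneous elements are units. These elements form a group $E(F)$, and there is an exact sequence
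\[
1\to k^*\to E(F)\xrightarrow{\deg}G\to0 .
\]
Graded fields over $k$ are classified by the class $c\in\Ext(G,k^*)$ of this extension, and we write $F=k[G,c]$. The group $\Ext(G,k^*)$ consists of symmetric $2$-cocycles modulo coboundaries, and is denoted $H^2_S(G,k^*)$ in \cite{Meng}. The class $c$ is \emph{Noetherian} if $k[G,c]$ is.

For a field extension $L/k$, let $c_L$ be the image of $c$ in $\Ext(G,L^*)$. A subgroup $H$ \emph{splits over $L$} if $c_L|_H=0$, that is, if $F_H\otimes_kL$ is the group algebra $L[H]$.

\begin{lemma}\label{basic}
Let $F$ be a $G$-graded field over $k$, $H\subset G$ a subgroup and $L/k$ a field extension.
\begin{enumerate}
\item If $F$ is Noetherian, so is $F_H$. The converse holds if $[G:H]<\infty$.
\item If $F\otimes_kL$ is Noetherian, so is $F$. The converse holds if $[L:k]<\infty$.
\item If $F$ is Noetherian, every subgroup that splits over a finite extension of $k$ is finitely generated. In particular $\rank G<\infty$.
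\item If $H$ is torsion-free and $m\,c|_H=0$ with $m\ge1$, then $mH$ splits over $k$.
\end{enumerate}
\end{lemma}
\begin{proof}
The ring extensions in (1) and (2) are free, and they are finite under the extra hypotheses. For (3), $L[H]$ is Noetherian by (1) and (2). A strictly increasing chain of subgroups $H_i\subset H$ would give a strictly increasing chain of ideals $\ker(L[H]\to L[H/H_i])$. Free subgroups always split, so the rank is finite. For (4), the isomorphism $m:H\to mH$ pulls $c|_{mH}$ back to $m\,c|_H$.
\end{proof}

Let $Q$ be any prime of a $G$-graded ring $R$, and let $Q^*$ be the ideal generated by its homogeneous elements. The \emph{graded residue field} $F(Q)$ is obtained from $R/Q^*$ by inverting the nonzero homogeneous elements. It is a graded field for a subgroup of $G$. The next statement extends to all groups a result of \cite{GY} for finitely generated groups, where the second condition is automatic.

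\begin{theorem}\label{rings}
A $G$-graded ring $R$ is Noetherian if and only if every homogeneous ideal is finitely generated and every $F(Q)$ is Noetherian.
\end{theorem}
\begin{proof}
Only sufficiency needs proof. Let $H\subset G$ be finitely generated, and grade the group ring $R[H]$ by $\deg(rX^h)=\deg r-h$. By the graded Hilbert basis theorem, its homogeneous ideals are finitely generated. Under $X^h\mapsto1$, an element $\sum_hr_{g+h}$ of $R$ is the image of the homogeneous element $\sum_hr_{g+h}X^h$. Hence every ideal of $R$ that is homogeneous for the $G/H$-grading is finitely generated.

Now let $Q$ be a prime. The ideal $QF(Q)$ is finitely generated, so it is $G/H$-homogeneous for some finitely generated $H$. Its preimage in $R$ is $Q$, which is therefore $G/H$-homogeneous and finitely generated. By Cohen's theorem, a ring whose primes are finitely generated is Noetherian.
\end{proof}

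\begin{proposition}\label{units}
Let $R$ be Noetherian and $G$-graded, with $R_0=k$ a field and $\Z\Supp(R)=G$. Let $U$ be the group of degrees of homogeneous units. Then $R_U$ is a Noetherian $U$-graded field over $k$, and $G/U$ is finitely generated.
\end{proposition}
\begin{proof}
For $g\in U$ the space $R_g$ is spanned by a unit. So $\mathfrak M=\bigoplus_{g\notin U}R_g$ is an ideal, and $R/\mathfrak M=R_U$ is a Noetherian graded field. If $r\in\bigcap_n\mathfrak M^n$ is homogeneous, Krull's intersection theorem gives $r=yr$ with $y\in\mathfrak M$. As $y$ has no component of degree $0$, we get $r=0$. So every element of $\Supp(R)$ is a degree of some $\mathfrak M^n/\mathfrak M^{n+1}$. Hence $G$ is generated by $U$ and the degrees of finitely many homogeneous generators of $\mathfrak M$.
\end{proof}

Let $F=k[G,c]$, let $\Lambda$ be a lattice, and put $T=G/\Lambda$. The $k$-algebra $F_\Lambda$ is finitely generated. For a maximal ideal $\m\subset F_\Lambda$, the ring $F/\m F$ is a $T$-graded field over the finite extension $L=F_\Lambda/\m$ of $k$. We call it a \emph{closed fibre} of $F$. Its class pulls back to $c_L$ under $G\to T$.

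\begin{proposition}\label{fibres}
$F$ is Noetherian if and only if all its closed fibres over $F_\Lambda$ are Noetherian.
\end{proposition}
\begin{proof}
Assume that the closed fibres are Noetherian. Let $H$ range over the lattices containing $\Lambda$. Then $F$ is free and integral over each Noetherian ring $F_H$, and is their directed union. For an ideal $I\subset F$ put $I_H=I\cap F_H$.

Let $P$ be a prime and $M\supset P$ a maximal ideal. Since $M_\Lambda$ is maximal, $M$ is finitely generated. So $M=M_HF$ for all large $H$, and then $M$ is the only prime over $M_H$. The localization $A$ of $F$ at $M$ is therefore $(F_H\setminus M_H)^{-1}F$. It is the direct limit of the Noetherian local rings $(F_H)_{M_H}$, along flat local maps under which each maximal ideal generates the next. Such a limit is Noetherian \cite[$0_{\rm III}$, 10.3.1.3]{EGA}.

Hence $PA=P_HA$ for some large $H$. The module $F/P_HF$ is free over the domain $F_H/P_H$, so it embeds in its localization $A/P_HA$. Thus $P=P_HF$ is finitely generated, and Cohen's theorem applies. The converse is clear.
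\end{proof}

\section{A criterion for Noetherian classes}
Let $T$ be a torsion group and $B=L[T,\beta]$. Choose $x_\tau\in E(B)$ of degree $\tau$, and define
\begin{align*}
\partial_{\beta,\ell}&:T[\ell]\to L^*/L^{*\ell}, &\tau&\mapsto x_\tau^\ell,\\
\kappa_\beta&:T\to L^*\otimes\Q/\Z, &\tau&\mapsto x_\tau^N\otimes\tfrac1N\quad(N\tau=0).
\end{align*}
These homomorphisms do not depend on the choices and are additive in $\beta$. We will use the following facts.
\begin{itemize}
\item The group $\bigoplus_\ell\ker\partial_{\beta,\ell}$ splits over $L$, being a direct sum of split cyclic groups.
\item The kernel of $\kappa_\beta$ consists of the degrees of the elements of finite order in $E(B)$. It contains every subgroup that splits over $L$.
\item The map $\beta\mapsto\kappa_\beta$ is the composite
\[
\Ext(T,L^*)\to\Ext(T,L^*/\mu(L))\cong\Hom(T,L^*\otimes\Q/\Z),
\]
so it is surjective.
\item The group $L^*\otimes\Q/\Z$ is divisible, and its $\ell$-torsion is $L^*/\mu(L)L^{*\ell}$. On $T[\ell]$, the map $\kappa_\beta$ is $\partial_{\beta,\ell}$ followed by the projection to this group.
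\end{itemize}

We first treat torsion prime to the characteristic.

\begin{theorem}[Kneser \cite{Kneser}]\label{kneser}
Let $\Omega/L$ be a separable algebraic extension, and $L^*\subset M\subset\Omega^*$ a group with $M/L^*$ finite. Suppose that every root of unity of odd prime order in $M$ lies in $L$, and that $1\pm\sqrt{-1}\in M$ implies $\sqrt{-1}\in L$. Then $[L(M):L]=[M:L^*]$.
\end{theorem}

\begin{proposition}\label{tame}
Let $T=T_{p'}$ and $B=L[T,\beta]$. If every subgroup that splits over a finite extension of $L$ is finite, then $B$ is a finite product of separable algebraic extensions of $L$. If $\kappa_\beta$ is injective, then $B$ is a field.
\end{proposition}
\begin{proof}
Since $B$ is a directed union of finite \'etale $L$-algebras, for the first claim it suffices to show that $B$ is Noetherian. Choose $n\ge2$ such that $\partial_{\beta,\ell}$ is injective for all $\ell>n$. By Lemma \ref{basic} we may adjoin to $L$ the element $\sqrt{-1}$ and the $\ell$-th roots of unity for all primes $\ell\le n$. The degree of this extension has no prime factor larger than $n$. Taking norms, we see that $\partial_{\beta,\ell}$ remains injective for $\ell>n$.

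Let $Q$ be a prime of $B$, so that $\Omega=B/Q$ is a separable algebraic extension of $L$. Let $M$ and $N$ be the image and the kernel of $E(B)\to\Omega^*$. As $N\cap L^*=1$, the degree map identifies $N$ with a split subgroup. So $N$ is finite.

Suppose that $M$ contains a root of unity of prime order $\ell$ outside $L$. Then $\ell>n$. A preimage in $E(B)$ has finite order divisible by $\ell$, so one of its powers $y$ has order $\ell$. Then $y\notin L^*$, and $\deg y$ is a nonzero element of $\ker\partial_{\beta,\ell}$, a contradiction.

Theorem \ref{kneser} thus applies to every subgroup of $M$ that is finite over $L^*$. So representatives of $M/L^*$ are linearly independent over $L$. On the other hand, $B/(y-1:y\in N)$ is spanned by representatives of $E(B)/NL^*\cong M/L^*$. Hence $Q=(y-1:y\in N)$, and $B$ is Noetherian.

If $\kappa_\beta$ is injective, all elements of finite order in $E(B)$ lie in $L^*$. Without enlarging $L$, we then have $N=1$ and $M\cong E(B)$. Kneser's conditions hold, the second because $(1\pm\sqrt{-1})^2=\pm2\sqrt{-1}$. So $Q=0$.
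\end{proof}

Now let $p>0$. Put
\[
\widehat{L^*}=\varprojlim L^*/L^{*p^n},\qquad \widehat K_r(L)=\varprojlim K^M_r(L)/p^n,
\]
where $K^M_r$ is Milnor $K$-theory. Symbols extend to a $\Z_p$-multilinear map $(\widehat{L^*})^r\to\widehat K_r(L)$. The empty symbol is $1\in\widehat K_0(L)=\Z_p$. We need three facts.
\begin{enumerate}
\item[(K1)] $K^M_r(L)$ has no $p$-torsion \cite{Izh}. Hence $\widehat K_r(L)$ is a torsion-free $\Z_p$-module. It is also $p$-adically separated.
\item[(K2)] For $L'/L$ finite, restriction followed by the norm is multiplication by $[L':L]$ \cite[Chapter 7]{GS}. By (K1), the map $\widehat K_r(L)\to\widehat K_r(L')$ is injective.
\item[(K3)] If $u_1,\dots,u_r\in L$ are $p$-independent, then $\{u_1,\dots,u_r\}\ne0$ in $K^M_r(L)/p$. Indeed, it maps to $d\log u_1\wedge\dots\wedge d\log u_r\ne0$ in $\Omega^r_L$.
\end{enumerate}

Let $T$ be a $p$-group with $T[p]$ finite, and identify its divisible part with $D=(\Z/p^\infty)^r$. In $B=L[T,\beta]$ choose nonzero elements $x_{i,n}$ whose degree is $p^{-n}$ in the $i$-th summand, with $x_{i,0}=1$. Then
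\begin{equation}\label{tower}
x_{i,n+1}^p=s_{i,n}x_{i,n}\quad\text{with }s_{i,n}\in L^*,\qquad x_{i,n}^{p^n}=\prod_{m<n}s_{i,m}^{p^m}.
\end{equation}
The element $z_i=(x_{i,n}^{p^n})_n\in\widehat{L^*}$ does not depend on the choice of the $x_{i,n}$, and it depends $\Z_p$-linearly on $\beta$. The \emph{symbol} of $B$ is
\[
\sigma(B)=\{z_1,\dots,z_r\}\in\widehat K_r(L).
\]

\begin{proposition}\label{wild}
With this notation, $B$ is Noetherian if and only if $\sigma(B)\ne0$.
\end{proposition}
\begin{proof}
By Lemma \ref{basic} we may assume $T=D$. Every element of $B$ has a $p$-power in $L$, so $B$ has a unique prime $\n$. Let $B_n=L[x_{1,n},\dots,x_{r,n}]$, with maximal ideal $\n_n$ and residue field $L_n$. Write $[L_n:L]=p^{nr-e_n}$. If $t_{i,n}\in L_n$ is the image of $s_{i,n}x_{i,n}$, then
\[
L_{n+1}=L_n(t_{1,n}^{1/p},\dots,t_{r,n}^{1/p}),
\]
so $e_n$ is nondecreasing.

The ring $B$ is Noetherian if and only if $\n=\n_mB$ for some $m$. For $n\ge m$, the algebra $B_n/\n_mB_n$ has dimension $p^{(n-m)r}$ over $L_m$, so it is a field exactly when $e_n=e_m$. Thus $B$ is Noetherian if and only if $(e_n)$ is bounded.

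In $\widehat{L_n^*}$ we have $z_i=y_i^{p^n}$, where $y_i=x_{i,n}\prod_{m\ge n}s_{i,m}^{p^{m-n}}$ is congruent to $t_{i,n}$ modulo $p$-th powers. Hence
\begin{equation}\label{restrict}
\sigma(B)=p^{nr}\{y_1,\dots,y_r\}\quad\text{in }\widehat K_r(L_n).
\end{equation}
If $(e_n)$ is bounded, choose $n$ with $e_{n+1}=e_n$. Then the $t_{i,n}$ are $p$-independent in $L_n$, and \eqref{restrict} is nonzero by (K3) and (K1).

In any case, taking norms in \eqref{restrict} gives $p^{nr-e_n}\sigma(B)\in p^{nr}\widehat K_r(L)$. By (K1), $\sigma(B)$ is divisible by $p^{e_n}$. So $\sigma(B)=0$ if $(e_n)$ is unbounded.
\end{proof}

For an arbitrary $p$-group $T$, call $B$ \emph{nondegenerate} if there is a subgroup $S$ such that $B_S$ is a field, $(T/S)[p]$ is finite, and $B$ has nonzero symbol as a $T/S$-graded field over $B_S$.

\begin{corollary}\label{torsion}
If $T$ is a $p$-group, then $B=L[T,\beta]$ is Noetherian if and only if it is nondegenerate. If $T$ is any torsion group, then $B$ is Noetherian if and only if $B_{T_p}$ and $B_{T_{p'}}$ are.
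\end{corollary}
\begin{proof}
Let $T$ be a $p$-group. Nondegenerate implies Noetherian by Proposition \ref{wild}. Conversely, let $B$ be Noetherian, and use Zorn's lemma to choose $S$ maximal such that $B_S$ is a field. A polynomial $X^p-s$ is irreducible unless it has a root. So by maximality $(T/S)[p]$ splits over $B_S$. It is finite by Lemma \ref{basic}, and Proposition \ref{wild} applies.

In general $B=B_{T_p}\otimes_LB_{T_{p'}}$. Suppose both factors are Noetherian. The maximal ideal $\n$ of the first is finitely generated and nilpotent, with residue field purely inseparable over $L$. The second is a finite product of separable algebraic extensions of $L$. So $B/\n B$ is a finite product of fields, and all primes of $B$ are finitely generated. The converse is Lemma \ref{basic}.
\end{proof}

\begin{theorem}\label{criterion}
Let $G$ be an abelian group and $k$ a field. A graded field $F=k[G,c]$ is Noetherian if and only if the following conditions hold.
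\begin{enumerate}
\item Every subgroup of $G$ that splits over a finite extension of $k$ is finitely generated. In particular, $G$ has a lattice.
\item If $p>0$, then for one (equivalently, every) lattice $\Lambda$, and for every closed fibre $B$ over $F_\Lambda$, the graded field $B_{(G/\Lambda)_p}$ is nondegenerate.
\end{enumerate}
When $G[p]$ is finite, condition (2) says that $\sigma(B_{(G/\Lambda)_p})\ne0$ in $\widehat K_r(B_0)$, where $r=\delta_p(G)$.
\end{theorem}
\begin{proof}
Necessity follows from Lemma \ref{basic} and Corollary \ref{torsion}. Conversely, let $B$ be a closed fibre. If a subgroup of $G/\Lambda$ splits for $B$ over a finite extension, then its preimage splits for $F$ over that extension. So the subgroup is finite by (1). Proposition \ref{tame} and Corollary \ref{torsion} show that $B$ is Noetherian, and Proposition \ref{fibres} shows that $F$ is. If $G[p]$ is finite, so is $(G/\Lambda)[p]$, and the last assertion follows from Proposition \ref{wild}.
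\end{proof}

\begin{corollary}\label{classes}
Let $G$ be torsion-free of finite rank. Suppose that $p=0$ or $\delta_p(G)\le1$. Then the set of non-Noetherian classes is
\[
\bigcup_H\ \ker\big(\Ext(G,k^*)\to\Ext(H,k^*)\big),
\]
where $H$ runs over the subgroups of $G$ that are not finitely generated.
\end{corollary}
\begin{proof}
If $H$ splits over an extension of degree $m$, the norm gives $m\,c|_H=0$, and $mH\cong H$ splits over $k$. So (1) can be tested over $k$. Condition (2) is automatic when $\delta_p(G)=0$. When $\delta_p(G)=1$, a vanishing symbol means $z_1=1$. We can then choose $x_{1,n}$ with $x_{1,n}^{p^n}=1$, which forces all $s_{1,n}=1$. Thus $D$ splits in that fibre, and (1) fails.
\end{proof}

\section{Restrictions on the support}

\begin{theorem}\label{necessity}
If $G$ occurs over $k$, then $G$ is $k$-admissible.
\end{theorem}
\begin{proof}
Let $U$ be as in Proposition \ref{units}. It has finite rank by Lemma \ref{basic}, so $G$ has a lattice $\Lambda$ with $U+\Lambda=G$. Then $G/\Lambda\cong U/(U\cap\Lambda)$, and $G$ is admissible if $U$ is. We may therefore assume that there is a Noetherian graded field $F=k[G,c]$.

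Choose a free lattice $\Lambda$ and put $T=G/\Lambda$. Since $F_\Lambda$ is a Laurent polynomial ring, there is a closed fibre $B=k[T,\beta]$ over $k$ itself. It is Noetherian, and $c$ is the pull-back of $\beta$. The split group $\bigoplus_\ell\ker\partial_{\beta,\ell}$ is finite. This gives (a). Since $\dim k^*/k^{*\ell}\le\rho_\ell(k)+1$ for $\ell\ne p$, it also gives (b) when $\ell\ne p$ and $T[\ell]$ is infinite.

Next let $\ell\ne p$ with $T[\ell]$ finite. Let $Z\cong(\Z/\ell^\infty)^s$ be the divisible part of $T_\ell\cap\ker\kappa_\beta$. Then $\delta_\ell(G)\le\rho_\ell(k)+s$, so it suffices to prove $s\le\epsilon_\ell(k,G)$. Assume $s\ge1$. The elements of $\ell$-power order in $E(B_Z)$ form an extension
\[
1\to W\to E'\to Z\to0,\qquad W=\mu(k)_\ell,
\]
which induces $\beta|_Z$. The group $Z$ splits over no finite extension, while $\Ext(Z,\mu_{\ell^\infty})=0$. Hence $W\ne1$ and $[k(\mu_{\ell^\infty}):k]=\infty$. In particular $W$ is finite cyclic. Extend an embedding $W\to\Z/\ell^\infty$ to $E'$. The kernel maps isomorphically onto a split subgroup, so it is finite. Thus $s=1$.

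It remains to find $\Z/\ell^\infty$ in $G$. Let $H\subset G$ be the preimage of $Z$. Its torsion subgroup embeds in $Z$, so it is either $\Z/\ell^\infty$ or finite. If it is finite, then $H'=mH$ is torsion-free for some $m\ge1$. The class $c|_{H'}$ is killed by $|W|$, so $|W|H'$ splits by Lemma \ref{basic}(4). But $|W|H'$ maps onto $Z$, which contradicts Lemma \ref{basic}(3). So $\epsilon_\ell(k,G)=1$.

Finally let $\ell=p$. The maximal ideal of $B_{T_p}$ is generated by that of $B_S$ for some finite $S\subset T_p$. Let $L$ be the residue field of $B_S$. The residue field of $B_{T_p}$ is then a $T_p/S$-graded field over $L$. Take nonzero homogeneous elements in it whose degrees form a basis of $(T_p/S)[p]$. Any $n$ of them generate a field of degree $p^n$ over $L$, so their $p$-th powers are $p$-independent in $L$. Hence $\delta_p(G)\le\rho_p(L)$, and $\rho_p(L)=\rho_p(k)$ because $L/k$ is finite.
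\end{proof}

\section{Lemmas for the constructions}
Let $G$ have rank $d<\infty$. Fix a free lattice $\Lambda$, put $T=G/\Lambda$, and let $\gamma\in\Ext(T,\Lambda)$ be the class of $G$. A \emph{test pair} $(L,a)$ consists of a finite extension $L$ of $k$, inside a fixed algebraic closure, and a homomorphism $a:\Lambda\to L^*$.

\begin{lemma}\label{test}
Let $\beta\in\Ext(T,k^*)$. Its pull-back to $G$ is Noetherian provided that, for every test pair $(L,a)$:
\begin{enumerate}
\item every subgroup of $T_{p'}$ on which $\beta_L+a_*\gamma$ vanishes is finite;
\item the restriction of $\beta_L+a_*\gamma$ to $T_p$ is Noetherian.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $C=k[T,\beta]$. The pull-back is the subring $F=\bigoplus_gC_{\bar g}X^g$ of $C[G]$, and $F_\Lambda=k[\Lambda]$. A closed fibre, or a finite base change of one, has the form $F\otimes_{k[\Lambda]}L$ for a test pair $(L,a)$. Let $\theta:T\to G$ be a set-theoretic section. In the basis $x_\tau X^{\theta(\tau)}$, the cocycle of this ring is that of $C$ multiplied by $a(\theta(\tau)+\theta(\tau')-\theta(\tau+\tau'))$. So its class is $\beta_L+a_*\gamma$. Now apply Proposition \ref{tame}, Corollary \ref{torsion} and Proposition \ref{fibres}.
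\end{proof}

\begin{lemma}\label{pencil}
Let $f,g:V\to V'$ be linear maps of vector spaces, with $f$ injective and $g$ of rank at most $d$. Then $\lambda f+g$ is injective for all but at most $d$ nonzero scalars $\lambda$.
\end{lemma}
\begin{proof}
If $h$ is a left inverse of $f$ and $\lambda f+g$ is not injective, then $-\lambda$ is an eigenvalue of $hg$.
\end{proof}

\begin{lemma}\label{finiteker}
If $L/k$ is finite and $\ell\ne p$, then $k^*\otimes\Z/\ell^\infty\to L^*\otimes\Z/\ell^\infty$ has finite kernel.
\end{lemma}
\begin{proof}
The norm shows that the kernel is killed by $[L:k]$, so it suffices to show that its $\ell$-torsion is finite. As $\mu(L)/\mu(L)^\ell$ is finite, we need only show that $k^*/k^{*\ell}\to L^*/L^{*\ell}$ has finite kernel. Since $\ell$-th roots are separable, we may assume that $L/k$ is Galois. That kernel then embeds in the finite group $H^1(\operatorname{Gal}(L/k),\mu(L)[\ell])$.
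\end{proof}

The last lemma handles the $p$-part over $k=K(\alpha)$, where $K$ is any field of characteristic $p>0$. Let $r\ge1$, let $u_1=\alpha$, and let $u_2,\dots,u_r\in K$ be $p$-independent. Enumerate the pairs $(i,n)$ with $1\le i\le r$ and $n\ge0$, and define successively
\[
b_{i,n}=u_h+\Pi^{p^{n+1}}\in\F_p[u_1,\dots,u_r]\subset K[\alpha].
\]
Here $h\equiv n\pmod r$, and $\Pi$ is $1+\alpha$ times the product of the previously defined $b$'s. Since $u_h\notin K^p$ for $h>1$, induction shows that no $b_{i,n}$ vanishes at $\alpha=0$. Hence the $b_{i,n}$ are pairwise coprime nonconstant polynomials in $\alpha$.

\begin{lemma}\label{ppart}
Let $L/K(\alpha)$ be finite and $A\subset L^*$ a finitely generated group. Let $B$ be the $(\Z/p^\infty)^r$-graded field over $L$ given by \eqref{tower}, with arbitrary $s_{i,n}\in b_{i,n}A$. Then $B$ is Noetherian.
\end{lemma}
\begin{proof}
Extend $u_2,\dots,u_r$ to a $p$-basis of $K$, and adjoin to $K$ and to $L$ all $p$-power roots of the other members. By Lemma \ref{basic}(2), we may thus assume that $u_1,\dots,u_r$ is a $p$-basis of $k$.

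Let $B^{(j)}$ be generated over $L$ by the $x_{i,n}$ with $i\le j$. We show by induction on $j$ that $B^{(j)}$ is Noetherian. Assume that $B^{(j-1)}$ is Noetherian, with residue field $L_\infty$. It suffices to show that $B^{(j)}\otimes_{B^{(j-1)}}L_\infty$ is Noetherian, since the unique prime of $B^{(j)}$ is then finitely generated. By Proposition \ref{wild}, we must prove that $z_j\ne1$ in $\widehat{L_\infty^*}$.

\emph{Step 1: $L_\infty$ is not perfect.} Write $L_\infty=\bigcup L_n$ and $t_n=(t_{i,n})_{i<j}$, as in the proof of Proposition \ref{wild}. Then
\[
L_{n+1}=L_n(t_n^{1/p}),\qquad t_{i,n+1}=s_{i,n+1}t_{i,n}^{1/p},
\]
and $t_m$ is $p$-independent in $L_m$ for some $m$. Each $L_n$ is finite over $k$, so $[L_n:L_n^p]=p^r$. Complete $t_m$ to a $p$-basis $(t_m,w)$ of $L_m$. The tuple $w$ is nonempty because $j-1<r$.

If $(t_n,w)$ is a $p$-basis of $L_n$, then $L_{n+1}^p(w)=L_n$, so $(t_{n+1},w)$ is a $p$-basis of $L_{n+1}$. Thus the entries of $w$ are not $p$-th powers in $L_\infty$.

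It follows that $u_h\notin L_\infty^q$ for some $h$ and some power $q$ of $p$. Otherwise $k=k^q(u_1,\dots,u_r)\subset L_\infty^q$ for all $q$. Then $L_\infty$ would be algebraic over the perfect closure of $k$, hence perfect. Fix such $h$ and $q$, and an $L_\infty^q$-linear map
\[
\Delta:L_\infty\to L_\infty,\qquad \Delta(1)=0,\quad\Delta(u_h)=1.
\]

\emph{Step 2: $\Delta$ is integral at suitable places.} For each $\nu\ge0$ choose a prime factor of $b_{j,\nu}$, and extend its valuation to a valuation $v=v_\nu$ of $L_\infty$, with valuation ring $\cO$. These primes are distinct, so a given element of $L_\infty^*$ is a unit for almost all $\nu$. We claim that $\Delta(\cO)\subset\cO$ for almost all $\nu$.

For almost all $\nu$ we have $v(A)=0$. Then $s_{i,n}$ is a unit unless $(i,n)=(j,\nu)$. Put $\cO_n=\cO\cap L_n$. The integral closure $C$ of $K[\alpha]$ in $L_m$ is a finitely generated $K$-algebra, and $[K:K^p]<\infty$. So $C$ is a finite $C^p$-module. As $\cO_m$ is a localization of $C$, module generators of $C$ over $C^p$ also generate $\cO_m$ over $\cO_m^p$. Expand these generators in the $p$-basis $(t_m,w)$. Only finitely many coefficients appear, so
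\[
\cO_m=\cO_m^p[t_m,w]\quad\text{for almost all }\nu.
\]

Suppose $\cO_n=\cO_n^p[t_n,w]$ with $n\ge m$. The monomials in $(t_n,w)$ with exponents less than $p$ then form a basis of $\cO_n$ over $\cO_n^p$. Therefore
\[
\cO_{n+1}^p=\cO_n\cap L_n^p(t_n)=\cO_n^p[t_n].
\]
This gives $\cO_n=\cO_{n+1}^p[w]$ and $\cO_{n+1}=\cO_n[t_n^{1/p}]=\cO_{n+1}^p[t_{n+1},w]$. By induction $\cO=\cO^p[w]$, and so $\cO=\cO^q[w]$.

Thus $\cO$ is spanned over $\cO^q$ by finitely many monomials in $w$ that do not depend on $\nu$. Their images under $\Delta$ lie in $\cO$ for almost all $\nu$. This proves the claim.

\emph{Step 3.} Take $\nu\equiv h\pmod r$ so large that $v(A)=0$, $\Delta(\cO)\subset\cO$ and $p^{\nu+1}\ge q$. Then $b=b_{j,\nu}$ differs from $u_h$ by a $q$-th power, so $\Delta(b)=1$.

Suppose $z_j=1$ in $\widehat{L_\infty^*}$, and let $p^N=p^\nu q$. Then $\prod_{n<N}s_{j,n}^{p^n}=y^{p^N}$ for some $y\in L_\infty$. Taking valuations gives $q\,v(y)=v(b)>0$. So $b=y^q\omega$ with $\omega\in\cO$. Now $1=\Delta(b)=y^q\Delta(\omega)$ has positive valuation, a contradiction.
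\end{proof}

\section{Constructions over a prescribed field}
Keep the notation $\Lambda,T,\gamma,d$ of Section 5. Note that $\Ext(T,k^*)=\prod_\ell\Ext(T_\ell,k^*)$, and that the $\ell$-th factor is a $\Z_\ell$-module.

In the next two propositions we assume, if $p>0$, that $T[p]$ is finite. We put $r=\delta_p(G)$ and suppose that $p$-independent elements $u_1,\dots,u_r\in k$ are given. We call $\beta\in\Ext(T,k^*)$ \emph{good} if its pull-back to $G$ is Noetherian and its restriction to $T_p$ is defined over $\F_p(u_1,\dots,u_r)$.

\begin{proposition}\label{rational}
Let $k=\Q$ or $k=K(\alpha)$, and assume $|G|\le|k|$. If $p>0$ and $r\ge1$, assume $u_1=\alpha$ and $u_2,\dots,u_r\in K$. Then there is a good class $\beta$ such that $\kappa_\beta$ is injective on $T_{p'}$.
\end{proposition}
\begin{proof}
Choose an embedding $T_{p'}\to\bigoplus_{i\in I}\Q/\Z$, $\tau\mapsto(\tau_i)$, with $|I|\le|k|$. The ring $\Z$, respectively $K[\alpha]$, has $|k|$ maximal ideals. So we can choose pairwise nonassociate primes $\pi_{i,n}$ for $i\in I$ and $n\ge1$. Choose $\beta$ on $T_{p'}$ with
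\[
\kappa_\beta(\tau)=\sum_{i,n}\pi_{i,n}\otimes n!\,\tau_i .
\]
The sum is finite, and the valuations at the $\pi_{i,1}$ show that this map is injective. On the divisible part of $T_p$, define $\beta$ by \eqref{tower} with $s_{i,n}=b_{i,n}$. On a finite complement in $T_p$, let $\beta$ be zero.

Let $(L,a)$ be a test pair. Condition (2) of Lemma \ref{test} follows from Lemma \ref{ppart} with $A=a(\Lambda)$.

For condition (1), choose a normalized discrete valuation $v_{i,n}$ of $L$ above each $\pi_{i,n}$. Outside a finite set of pairs $(i,n)$, this valuation vanishes on $a(\Lambda)$ and is unramified in the maximal separable subextension of $L/k$. Then $v_{i,n}(\pi_{i,n})$ is $1$ or a power of $p$, and $v_{i,n}\otimes1$ sends $\kappa_{\beta_L+a_*\gamma}(\tau)$ to $v_{i,n}(\pi_{i,n})\,n!\,\tau_i$.

So an element $\tau\in T_{p'}$ in the kernel of $\kappa_{\beta_L+a_*\gamma}$ satisfies $n!\,\tau_i=0$ for all $(i,n)$ outside a fixed finite set. This forces $\tau_i=0$ for $i$ outside a fixed finite set, and bounds the orders of the remaining $\tau_i$. The kernel is therefore finite, which gives (1).
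\end{proof}

A general countable field may have no discrete valuations. In that case we start from a Noetherian class on $T$ and multiply it by a sufficiently general unit of $\prod_\ell\Z_\ell$.

\begin{proposition}\label{countable}
Let $G$ be $k$-admissible. If $k$ is countable or $d=0$, then there is a good class.
\end{proposition}
\begin{proof}
\emph{Step 1.} For each $\ell\ne p$ we construct $\beta_\ell\in\Ext(T_\ell,k^*)$ and $Z_\ell\subset T_\ell$ such that:
\begin{enumerate}
\item[(i)] $Z_\ell$ is a subgroup of finite index in $\ker\kappa_{\beta_\ell}$;
\item[(ii)] either $Z_\ell=0$, or $Z_\ell$ is the image of a subgroup $\Z/\ell^\infty\subset G$ and splits for $\beta_\ell$ over no finite extension of $k$;
\item[(iii)] $\partial_{\beta_\ell,\ell}$ is injective for almost all $\ell$.
\end{enumerate}
Write $\rho=\rho_\ell(k)$. If $\dim T[\ell]\le\rho$, then $T_\ell$ embeds in $k^*\otimes\Q/\Z$. We choose $\beta_\ell$ with $\kappa_{\beta_\ell}$ injective, and put $Z_\ell=0$.

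Suppose $\dim T[\ell]>\rho$. By (b), $T[\ell]$ is finite. Decompose $T_\ell=Y\oplus T'$ as follows. If $\delta_\ell(G)\le\rho$, let $Y$ be a nonzero finite cyclic summand and $Z_\ell=0$. Otherwise $\delta_\ell(G)=\rho+1$ and $\epsilon_\ell(k,G)=1$, and we let $Y=Z_\ell$ be the image of a subgroup $\Z/\ell^\infty\subset G$.

In both cases $T'$ has corank at most $\rho$. Choose $\beta_\ell$ on $T'$ so that $\kappa$ has finite kernel there, and is injective there if $\dim T'[\ell]\le\rho$. Let $\zeta$ generate $\mu(k)_\ell$ if that group is finite, and let $\zeta=1$ otherwise. On $Y$ define $\beta_\ell$ by the relations $x_1^\ell=\zeta$ and $x_{n+1}^\ell=x_n$.

Then $\kappa$ vanishes on $Y$, which gives (i). If $Z_\ell\ne0$ splits over $L$, then $\zeta\ne1$ has $\ell^n$-th roots in $L$ for all $n$. So $\mu_{\ell^\infty}\subset L$ and $[L:k]=\infty$, which gives (ii). By (a), almost all $\ell$ with $\dim T[\ell]>\rho$ satisfy
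\[
\dim T[\ell]=\dim k^*/k^{*\ell}=\rho+1 .
\]
For these $\ell$ we have $\zeta\notin k^{*\ell}$, and $T'[\ell]$ injects into $k^*/\mu(k)k^{*\ell}$. This gives (iii).

If $p>0$, define $\beta_p$ on the divisible part of $T_p$ by $s_{i,0}=u_i$ and $s_{i,n}=1$ for $n\ge1$. Let it be zero on a finite complement. Then $z_i=u_i$.

\emph{Step 2.} Fix a test pair $(L,a)$ and put $\eta=a_*\gamma$. For $\lambda\in\Z_\ell^*$ consider the class $\xi_\lambda=\lambda(\beta_\ell)_L+\eta$ on $T_\ell$. We make three claims.

(A) \emph{If $\ell\ne p$, then for all but at most $d$ values of $\lambda$, every subgroup on which $\xi_\lambda$ vanishes is finite.}

The class $\eta$ vanishes on $Z_\ell$, because $Z_\ell$ lifts to $G$. So $\kappa_{(\beta_\ell)_L}$ and $\kappa_\eta$ induce maps
\[
f,g:T_\ell/Z_\ell\to L^*\otimes\Z/\ell^\infty .
\]
The kernel of $f$ is finite, by (i) and Lemma \ref{finiteker}. The image of $g$ lies in a quotient of $\Lambda\otimes\Z/\ell^\infty$. Since $f$ maps $\ker(\lambda f+g)$ into that image, $\ker(\lambda f+g)$ has finite $\ell$-torsion. So if this kernel is infinite, it contains $\Z/\ell^\infty$.

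Apply the functor $\Hom(\Z/\ell^\infty,-)\otimes\Q$. Then $f$ becomes an injective map of $\Q_\ell$-vector spaces, and $g$ becomes a map of rank at most $d$. By Lemma \ref{pencil}, $\ker(\lambda f+g)$ is finite for all but at most $d$ values of $\lambda$. When it is finite, an infinite subgroup on which $\xi_\lambda$ vanishes must meet $Z_\ell$ in an infinite group, and so must contain $Z_\ell\ne0$. This contradicts (ii).

(B) \emph{For almost all $\ell$, the map $\partial_{\xi_\lambda,\ell}$ is injective unless $\lambda$ lies in one of at most $d$ residue classes modulo $\ell$.}

If $\ell\nmid[L:k]$, then $k^*/k^{*\ell}$ injects into $L^*/L^{*\ell}$. Moreover $\partial_{\eta,\ell}$ factors through $\Lambda/\ell\Lambda$. So (B) follows from (iii) and Lemma \ref{pencil}.

(C) \emph{If $\ell=p$, then $\xi_\lambda$ is Noetherian for all but at most $r$ values of $\lambda$.}

Its symbol is $\{u_1^\lambda y_1,\dots,u_r^\lambda y_r\}$, where the $y_i\in\widehat{L^*}$ depend only on $\eta$. This is a polynomial in $\lambda$ with coefficients in the torsion-free $\Z_p$-module $\widehat K_r(L)$. Its coefficient of $\lambda^r$ is $\{u_1,\dots,u_r\}$, which is nonzero by (K2) and (K3). So (C) follows from Proposition \ref{wild}.

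\emph{Step 3.} If $d=0$, then $\eta=0$ and no unit is exceptional in (A), (B) or (C). We take $\lambda_\ell=1$ for all $\ell$.

Otherwise $k$ is countable, and we enumerate the test pairs as $(L_j,a_j)$, $j\ge1$. Choose $N_j>jd+1$ such that (B) holds for the $j$-th pair at every $\ell\ge N_j$. For a given $\ell$, the pairs with $N_j\le\ell$ exclude fewer than $\ell-1$ residue classes in total. So some nonzero residue class is not excluded. It contains uncountably many units. Choose one of them, $\lambda_\ell$, that is not exceptional in (A) or (C) for any $j$.

Put $\beta=(\lambda_\ell\beta_\ell)_\ell$. Let $(L,a)$ be a test pair, and suppose that $\beta_L+a_*\gamma$ vanishes on $S\subset T_{p'}$. Each $S_\ell$ is finite by (A), and $S_\ell=0$ for almost all $\ell$ by (B). So $S$ is finite. Together with (C), this verifies the conditions of Lemma \ref{test}.
\end{proof}

We now drop the assumption that $T[p]$ is finite.

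\begin{theorem}\label{existence}
There is a Noetherian $G$-graded field over $k$ in each of the following cases.
\begin{enumerate}
\item $G$ is $k$-admissible, and $k$ is countable or $G$ is torsion.
\item $k$ is a number field or a function field, $\rank G<\infty$, $|G|\le|k|$ and, if $p>0$, $\delta_p(G)\le\rho_p(k)$.
\end{enumerate}
For a number field or a function field $k$, every $k$-admissible group satisfies the conditions in (2).
\end{theorem}
\begin{proof}
For the last assertion, $k$ is infinite and (b) gives $\dim T[\ell]\le|k|$ for all $\ell$. Hence $|G|\le|k|$.

In case (2), $k$ is finite over $\Q$ or over some $K(\alpha)$. This subfield has the same cardinality and the same $\rho_p$ as $k$. By Lemma \ref{basic}(2) we may assume that $k=\Q$ or $k=K(\alpha)$.

If $p=0$, Propositions \ref{rational} and \ref{countable} apply directly. They also apply if $\rho_p(k)$ is finite, since $T[p]$ is then finite and $r\le\rho_p(k)$.

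Suppose that $\rho_p(k)$ is infinite. Let $G_p$ be the $p$-primary torsion subgroup of $G$, let $D=\bigoplus_{J}\Z/p^\infty$ be its divisible hull, and let $G'=G/G_p$. Extending $G_p\to D$ to $G$ gives an embedding $G\subset G'\oplus D$. As $G[p]$ embeds in $T[p]$, we have $|J|\le\rho_p(k)$. The group $T'=G'/\Lambda$ has the same prime-to-$p$ part as $T$, and $T'[p]$ embeds in $\Lambda/p\Lambda$. So $r=\delta_p(G')$ is finite.

Choose a $p$-independent family in $k$ consisting of $u_1,\dots,u_r$ and elements $w_j$, $j\in J$. In case (2), take $u_1=\alpha$ and all the others in $K$. The field
\[
k'=k(w_j^{1/p^\infty}:j\in J)
\]
is a $D$-graded field over $k$, and $u_1,\dots,u_r$ remain $p$-independent in it. The quotient $k'^*/k^*$ is a $p$-group. So the invariants of $k'$ at the primes $\ell\ne p$ equal those of $k$, and $\Ext(T'_{p'},k^*)=\Ext(T'_{p'},k'^*)$. Moreover $k'$ is countable if $k$ is, and it has the form $K'(\alpha)$ in case (2).

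One of the two propositions therefore gives a good class $\beta'\in\Ext(T',k'^*)$. Both its $p$-part and its prime-to-$p$ part are defined over $k$. Hence the Noetherian ring it determines is $F'\otimes_kk'$ for a $G'$-graded field $F'$ over $k$. This tensor product is a $(G'\oplus D)$-graded field over $k$. Its subring supported on $G$ is Noetherian by Lemma \ref{basic}(1).
\end{proof}

Theorems \ref{necessity} and \ref{existence} immediately give the following.

\begin{corollary}\label{global}
Let $k$ be a number field or a function field. Then $G$ occurs over $k$ if and only if $\rank G<\infty$, $|G|\le|k|$ and, when $p>0$, $\delta_p(G)\le\rho_p(k)$.
\end{corollary}

\begin{corollary}\label{ufd}
Let $G$ be an abelian group. If $G=\Z\Supp(R)$ for a Noetherian $G$-graded ring $R$, then $\rank G<\infty$. Conversely, let $d=\rank G<\infty$ and let $k_0$ be a field. Then there is a $G$-graded field over a purely transcendental extension of $k_0$ which is a regular UFD of dimension $d$.
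\end{corollary}
\begin{proof}
For the first claim, apply Theorem \ref{meng} to the induced grading by $G/G_{\rm tors}$.

For the second, let $K$ be obtained from $k_0$ by adjoining $|G|+\aleph_0$ indeterminates, and let $k=K(\alpha)$. Let $F$ be the ring constructed in case (2) of Theorem \ref{existence}. If $p=0$, put $k'=k$, $G'=G$, $T'=T$ and $\beta'=\beta$. The group $G'$ has no $p$-torsion, so $G'_{\rm tors}$ embeds in $T'_{p'}$. Hence $F_{G_{\rm tors}}$ embeds in $k'[T'_{p'},\beta']$, which is a field by Proposition \ref{tame}. Being algebraic over $k$, the ring $F_{G_{\rm tors}}$ is itself a field.

Thus $F$ is a directed union of Laurent polynomial rings in $d$ variables over $F_{G_{\rm tors}}$, and it is free and integral over each of them. So it is a domain of dimension $d$. Every prime of $F$ is finitely generated, hence extended from a prime of the same height in one of these rings. Therefore primes of height one are principal, and each maximal ideal has height $d$ and is locally generated by $d$ elements.
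\end{proof}

\begin{example}
Let $\pi_n$ be the $n$-th prime number. For $k=\Q$ and $G=\Q$, Proposition \ref{rational} applies to
\[
F=\Q[x_1^{\pm1},x_2,x_3,\dots]/(x_{n+1}^{\,n+1}-\pi_nx_n:n\ge1),\qquad\deg x_n=1/n!.
\]
Indeed, the fibre at $x_1=1$ has $\kappa(\tau)=\sum_n\pi_n\otimes n!\,\tau$. So $F$ is a PID with $F_0=\Q$ and $\Supp(F)=\Q$.
\end{example}

We close by showing that admissibility is not sufficient over every field.

\begin{example}\label{ultra}
Let $k$ be an ultrapower of $\mathbb C(\alpha)$ by a nonprincipal ultrafilter on $\mathbb N$. Both fields contain all roots of unity and have $\rho_\ell=2^{\aleph_0}$ for every $\ell$. So they have the same admissible groups, and $\Q$ occurs over $\mathbb C(\alpha)$.

A symmetric cocycle on $\Q$ with values in $k^*$ is a coboundary on every finitely generated subgroup. Being a coboundary on $\Q$ is a countable system of equations, and $k$ is $\aleph_1$-saturated. Hence $\Ext(\Q,k^*)=0$. Since $\Q$ has no nonzero finitely generated quotient, Proposition \ref{units} and Lemma \ref{basic}(3) show that $\Q$ does not occur over $k$.
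\end{example}

\end{document}
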